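\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}

\title{A short proof that Directed Subset TSP on planar graphs\\ admits a subexponential parameterized algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Subset TSP} asks for a cheapest closed walk through $k$ given terminals. Marx, Pilipczuk, and Pilipczuk proved that on edge-weighted directed planar graphs it can be solved in time $2^{\Oh(\sqrt{k}\log k)}n^{\Oh(1)}$. We give a much shorter proof. Its main ingredient is that the subpaths of shortest paths between terminals, when closed up along a fixed shortest-path tree, enclose only $k^{\Oh(1)}$ different sets of terminals. The algorithm runs a Bellman--Held--Karp dynamic program on the symmetric differences of $\Oh(\sqrt{k})$ such sets. Beyond elementary facts about plane graphs, the analysis uses only the Lipton--Tarjan separator theorem.
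\end{abstract}

\section{Introduction}

Planar graphs have separators of size $\Oh(\sqrt n)$~\cite{LT}, and for this reason many hard problems on them can be solved in time exponential only in $\sqrt n$. A similar square root often appears in parameterized running times, but it is harder to explain there. General tools exist when the parameter bounds the number of vertices in the solution; see~\cite{BFG,MPP26} for two recent ones. They do not directly apply when the parameter is a number of terminals, since a solution may be arbitrarily large.

\textsc{Subset TSP} is a basic example. The input is an edge-weighted graph $G$ and a set $T$ of $k$ terminals, and the task is to find a closed walk of minimum weight that visits all of $T$. The dynamic program of Bellman~\cite{Bellman} and Held and Karp~\cite{HK} takes time $2^kn^{\Oh(1)}$ on any graph. Klein and Marx~\cite{KM} achieved $2^{\Oh(\sqrt k\log k)}n^{\Oh(1)}$ for undirected planar graphs with polynomially bounded integer weights. Marx, Pilipczuk, and Pilipczuk~\cite{MPP} removed the restrictions on directions and weights.

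\paragraph*{Our contribution.} We give a new proof of their result, with a deterministic algorithm.

\begin{theorem}[\cite{MPP}]\label{thm:main}
On directed planar graphs with nonnegative edge weights, \textsc{Subset TSP} with $k$ terminals can be solved in time $2^{\Oh(\sqrt k\log k)}n^{\Oh(1)}$.
\end{theorem}

The only earlier proof we know of is the one in~\cite{MPP}. Its algorithm guesses the actual pieces of the solution that a separator touches, so these pieces must come from a list of size $k^{\Oh(1)}$. Most of that proof is spent on obtaining the list. Vertices are blown up into grids, all shortest paths between terminals are routed canonically through the grids, and the uncrossing of the solution is reconciled with this routing. Then possible endpoints of the pieces are identified. Sphere-cut decompositions and an enumeration of nooses complete the argument.

We need none of these steps. For a piece of the solution we only record which terminals it winds around, and Lemma~\ref{lem:labels} shows that there are $k^{\Oh(1)}$ possibilities \emph{wherever the piece starts and ends}. We have not found this lemma in the literature.

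Several other ideas are borrowed. Restricting the dynamic program to a precomputed family of terminal sets is due to~\cite{KM}. From~\cite{MPP} we take the uncrossing of the solution into a cactus-like curve, the treatment of two repeatedly crossing paths as one object, and the overlay of the solution with a fixed tree. Our labels are $\mathbb Z_2$-homology signatures, as used for instance in~\cite{EN}. The monotonicity of distance differences in Lemma~\ref{lem:labels} is familiar from additively weighted Voronoi diagrams~\cite{Cabello,GKMSW}. The reduction of a dual graph in Lemma~\ref{lem:sweep} follows the construction of Voronoi diagrams in~\cite{MP}.

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelims} contains preliminaries. Labels are studied in Section~\ref{sec:labels}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:alg}.

\section{An overview of the algorithm}\label{sec:overview}

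\paragraph*{The dynamic program.} We insert the terminals one at a time. Suppose that the set $S$ inserted so far always forms $\Oh(\sqrt k)$ runs of consecutive terminals of an optimum solution. Then a state needs to store only $S$ and the ends of the runs. So it suffices to find $k^{\Oh(\sqrt k)}$ candidates for $S$ that include all prefixes of one such insertion order.

\paragraph*{The candidate sets.} Put a small hole next to each terminal and fix a shortest-path tree $D$. The \emph{label} of a curve is the set of holes it encloses, modulo $2$, after its ends are joined along $D$. Labels add up under symmetric difference. We compute a family $\Bb$ of $k^{\Oh(1)}$ labels that covers all subpaths of shortest paths between terminals, and all simple curves that stay away from $D$ between their ends. The candidates are the symmetric differences of $\Oh(\sqrt k)$ members of $\Bb$.

\paragraph*{The insertion order.} In the analysis, we draw an optimum solution with as few crossings as possible, overlay it with the outline of $D$, and triangulate. The resulting graph may be huge. However, it has a spanning forest of at most $3k$ trees, each of which meets at most two of the $k$ terminal-to-terminal legs of the solution. By the separator theorem, we can sweep over the holes with a region whose boundary always has $\Oh(\sqrt k)$ edges outside this forest. Such a boundary meets $\Oh(\sqrt k)$ legs, and its label is a symmetric difference of $\Oh(\sqrt k)$ members of $\Bb$.

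\section{Preliminaries}\label{sec:prelims}

Weights are nonnegative integers written in binary, $n$ is the size of the input, and $k\ge2$. Symmetric difference is denoted by $\oplus$. We delete the loops of $G$ and restrict $G$ to the strong component containing $T$; if there is no such component, there is no solution.

We may assume that weights are positive and shortest paths are unique. Indeed, number the arcs $e_0,\dots,e_{a-1}$ and replace the weight $w(e_i)$ by $k2^a w(e_i)+2^i$. Different paths now have different weights. Some original optimum consists of $k$ paths, on which the terms $2^i$ sum to less than $k2^a$. Hence every new optimum is also an original one.

Let $P(u,v)$ be the shortest path from $u$ to $v$ and let $d(u,v)$ be its weight. A \emph{tour} is an ordering $(t_1,\dots,t_k)$ of $T$. Its cost is $\sum_i d(t_i,t_{i+1})$, where $t_{k+1}=t_1$. It suffices to find a tour of minimum cost and concatenate the paths $P(t_i,t_{i+1})$.

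Auxiliary undirected graphs may have loops and parallel edges. A loop contributes $2$ to a degree.

\begin{theorem}[Lipton and Tarjan~\cite{LT}]
The vertices of an $N$-vertex planar graph can be partitioned into sets $A,B,C$ so that no edge joins $A$ to $B$, $|A|,|B|\le 2N/3$, and $|C|\le2\sqrt{2N}$.
\end{theorem}

We use it through a standard consequence.

\begin{corollary}\label{cor:cutwidth}
The vertices of an $N$-vertex planar graph of maximum degree at most $3$ can be ordered so that at most $47\sqrt N$ edges leave each prefix.
\end{corollary}
\begin{proof}
Order $A$ and $B$ by induction, and list $A$, then $B$, then $C$. A prefix splits at most one of $A$ and $B$. So the number of edges leaving it is at most $47\sqrt{2N/3}+3|C|\le47\sqrt N$.
\end{proof}

For a set $U$ of faces of a plane graph, $\partial U$ is the set of edges with a face of $U$ on exactly one side. Every vertex has even degree in $\partial U$.

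\begin{lemma}\label{lem:sweep}
Let $H$ be a connected plane graph whose faces have length at most $3$, and let $F$ be a spanning forest of $H$ with $m$ trees. Let $k$ faces be marked. Then the marked faces can be ordered as $f_1,\dots,f_k$ so that, for every $j$, some set $U$ of faces contains $f_1,\dots,f_j$, contains no other marked face, and satisfies $|\partial U\setminus E(F)|\le47\sqrt{2m+3k}$.
\end{lemma}
\begin{proof}
Take the dual of $H$ and delete the edges dual to those of $F$. The resulting planar graph $K$ has maximum degree at most $3$, and it is connected because $F$ has no cycle. Euler's formula gives $|E(K)|-|V(K)|=m-2$.

While $K$ has an unmarked vertex of degree at most $2$, contract an edge joining it to another vertex, and keep the mark of the latter if it has one. This preserves all the properties just listed and never merges two marked vertices. If $N$ vertices remain, then counting degrees gives $3(N-k)\le2(N+m-2)$, so $N\le2m+3k$.

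Order the remaining vertices by Corollary~\ref{cor:cutwidth}. Let $U$ consist of the faces merged into the prefix that ends with the $j$-th marked vertex. The edges leaving this prefix are exactly the duals of the edges of $\partial U\setminus E(F)$.
\end{proof}

\section{Labels}\label{sec:labels}

Fix a plane embedding of $G$ and thicken it. Each vertex $v$ becomes a small closed disc $B_v$, and each arc becomes a thin strip joining two discs. For every terminal $t$, choose a point $p_t$ on the boundary of $B_t$ that lies on no strip; this is the \emph{anchor} of $t$. Attach at $p_t$ a small closed disc $O_t$, the \emph{hole} of $t$, that is otherwise disjoint from the thickened graph and from the other holes. All curves below are polygonal and avoid the interiors of the holes.

Fix a terminal $r$, and let $D$ be the spanning tree formed by the paths $P(r,v)$ for $v\in V(G)$. The vertex discs and the strips of $D$ together form a closed topological disc $\Delta$. The anchors lie on its boundary $\partial\Delta$, which orders $T$ cyclically. An \emph{interval} is a set of terminals that are consecutive in this order; we include $\emptyset$ and $T$. There are at most $k^2$ intervals, and the complement of an interval is an interval. A \emph{chord} is a simple curve that meets $\Delta$ exactly in its ends, which may coincide.

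Let $c$ be a curve with both ends in $\Delta$, and close it up by a curve in $\Delta$. The \emph{label} $\lambda(c)$ is the set of terminals $t$ such that the resulting closed curve winds an odd number of times around the centre of $O_t$. The choice of the closing curve does not matter, because $\Delta$ is simply connected and contains none of these centres. We use three properties of labels.
\begin{enumerate}[(L1)]
\item Labels do not depend on direction, and they add under $\oplus$ when curves are concatenated. A curve in $\Delta$ has the empty label.
\item Let $c$ be closed and let $X\subseteq T$. If some connected set disjoint from $c$ contains $O_t$ for all $t\in X$, then $\lambda(c)\cap X$ is $\emptyset$ or $X$.
\item The label of a chord is an interval.
\end{enumerate}
The first two are basic properties of winding numbers. For the third, close the chord to a Jordan curve through the interior of $\Delta$. This curve separates the two arcs of $\partial\Delta$ between the ends of the chord, and hence separates the holes attached to them. A hole attached at an end of the chord may lie on either side, which still leaves an interval.

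Paths of $G$ are curves, so they have labels. An arc of $D$ has the empty label. Any other arc is labelled by the terminals whose holes lie inside its fundamental cycle with respect to $D$. Thus the label of a path can be computed in polynomial time.

\begin{lemma}\label{lem:labels}
For any two terminals $s,s'$, the prefixes of $P=P(s,s')$ have at most $2k^3$ different labels.
\end{lemma}
\begin{proof}
Put $\delta(v)=d(s,v)-d(r,v)$. By the triangle inequality,
\begin{equation}\label{eq:mono}
\delta\text{ never decreases along a path }P(s,x),\text{ and never increases along a path }P(r,x).
\end{equation}
For an arc $uv$ of $P$ we have $\delta(v)-\delta(u)=w(uv)+d(r,u)-d(r,v)$. As shortest paths are unique, this is zero only if $uv$ belongs to $D$. So prefixes of $P$ whose last vertices have the same value of $\delta$ have the same label. In particular, the prefixes ending at a value in $\delta(T)$ have at most $k$ labels.

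All other values of $\delta$ on $P$ lie between $\delta(s)$ and $\delta(s')$, and hence in one of the at most $k-1$ open gaps between consecutive values of $\delta(T)$. Fix a gap. Let $L$ and $R$ be the sets of terminals whose values lie below and above it, so that $T=L\cup R$. Let $v$ be the first vertex of $P$ with a value in the gap, and let $v'$ be any later one. Denote by $Q$ the subpath of $P$ from $v$ to $v'$. We determine $\lambda(Q)$ separately on $L$ and on $R$.

First, consider the closed curve formed by $P(r,v)$, $Q$, and the reverse of $P(r,v')$. Its label is $\lambda(Q)$, and by~\eqref{eq:mono} all its vertices have $\delta\ge\delta(v)$. For $t\in L$, all vertices of $P(s,t)$ have $\delta\le\delta(t)<\delta(v)$. So the curve misses the connected set $\bigcup_{t\in L}(P(s,t)\cup B_t\cup O_t)$. By (L2),
\[ \lambda(Q)\cap L\in\{\emptyset,L\}. \]

Next, join $v'$ to $v$ by a curve $\alpha$ that consists of a curve in $B_{v'}$, a chord disjoint from the holes, and a curve in $B_v$. By (L3), $\lambda(\alpha)$ is an interval. All vertices of $Q$ have $\delta\le\delta(v')$, whereas for $t\in R$ all vertices of $P(r,t)$ have $\delta\ge\delta(t)>\delta(v')$. The paths $P(r,t)$ lie in $\Delta$, and $\alpha$ meets $\Delta$ only in $B_v\cup B_{v'}$. So the closed curve formed by $Q$ and $\alpha$ misses the connected set $\bigcup_{t\in R}(P(r,t)\cup B_t\cup O_t)$. By (L2), $\lambda(Q)$ agrees on $R$ with $\lambda(\alpha)$ or with its complement. Hence
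\[ \lambda(Q)\cap R=I\cap R\quad\text{for some interval }I. \]

This leaves at most $2k^2$ possibilities for $\lambda(Q)$, and they include the label $\emptyset$ of the trivial path at $v$. By (L1), the prefixes ending in the gap have at most $2k^2$ labels. The total is at most $k+2k^2(k-1)\le2k^3$.
\end{proof}

Let $\Bb$ consist of all intervals and of the labels of all subpaths of the paths $P(s,s')$ with $s,s'\in T$. This family can be computed in polynomial time. The label of a subpath is the symmetric difference of the labels of two prefixes, so Lemma~\ref{lem:labels} gives $|\Bb|=\Oh(k^8)$.

\section{The algorithm}\label{sec:alg}

Put $q=\lceil706\sqrt k\rceil$, and let $\Ff$ be the family of all symmetric differences of at most $q$ members of $\Bb$. Then $|\Ff|=k^{\Oh(\sqrt k)}$. A \emph{run} of a set $S\subseteq T$ in a tour $(t_1,\dots,t_k)$ is a maximal subsequence $t_i,t_{i+1},\dots,t_j$, with $1\le i\le j\le k$, all of whose terms belong to $S$. The algorithm rests on the following statement.

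\begin{lemma}\label{lem:order}
There are a tour of minimum cost and an ordering $u_1,\dots,u_k$ of $T$ such that every set $\{u_1,\dots,u_j\}$ belongs to $\Ff$ and has at most $q$ runs in the tour.
\end{lemma}

We prove it in Sections~\ref{sec:drawing}--\ref{sec:order}. The objects built there serve only the analysis and are never computed.

\subsection{Drawing an optimum solution}\label{sec:drawing}

A \emph{drawing} is a closed curve that alternately traverses vertex discs and strips, subject to the following conditions.
\begin{itemize}
\item Strips are traversed from tail to head. Each traversal stays in the interior of its disc or strip, except at its ends and at anchors.
\item Every anchor is visited exactly once.
\item There are finitely many self-intersections. Each is a transversal \emph{crossing} of two strands in the interior of a vertex disc.
\end{itemize}
A drawing follows a closed walk that visits all terminals, and we give it the weight of this walk. Conversely, every such walk has a drawing: use parallel lanes in the strips, connect them in general position inside the discs, and make one detour to each anchor.

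Among the drawings of minimum weight, let $\gamma$ have the fewest crossings. Let $(t_1,\dots,t_k)$ be the order in which it visits the anchors. The anchors cut $\gamma$ into \emph{legs} $\gamma_1,\dots,\gamma_k$, where $\gamma_i$ leads from $p_{t_i}$ to $p_{t_{i+1}}$. Since the weight is minimum, $\gamma_i$ follows $P(t_i,t_{i+1})$, and $(t_1,\dots,t_k)$ is a tour of minimum cost.

No leg crosses itself, for otherwise we could cut out a loop and lose a crossing without increasing the weight. So every crossing lies on two different legs $\gamma_i,\gamma_j$. We call $\{i,j\}$ its \emph{type}.

\begin{lemma}\label{lem:types}
At most $2k-3$ types occur. On each leg, the crossings of any one type are consecutive among all crossings on that leg.
\end{lemma}
\begin{proof}
Suppose that $\gamma$ visits two crossings in the cyclic order $x,y,x,y$. Write $\gamma=c_1c_2c_3c_4$, where $c_1,c_3$ lead from $x$ to $y$ and $c_2,c_4$ lead from $y$ to $x$. The closed curve $c_1c_4c_3c_2$ traverses the same strips in the same directions, but it only touches itself at $x$ and at $y$. Pulling it apart at these points gives a drawing of the same weight with fewer crossings, a contradiction.

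Now parametrize $\gamma$ by a circle, and join the two preimages of every crossing by a straight segment. We have just shown that these segments are pairwise disjoint. Contracting the arc of each leg to a point shows that the types are the edges of a simple outerplanar graph on $k$ vertices. Hence there are at most $2k-3$ of them.

Finally, let crossings $x,y,z$ appear in this order on $\gamma_i$, and let $x$ and $z$ have type $\{i,j\}$. The segment of $y$ is trapped between those of $x$ and $z$, so its other end lies on the arc of $\gamma_i$ or on that of $\gamma_j$. As $\gamma_i$ does not cross itself, $y$ has type $\{i,j\}$.
\end{proof}

\subsection{Covering the drawing by a forest}\label{sec:forest}

Form a plane graph from $\gamma$, the curve $\partial\Delta$, and the boundaries of the holes. Its vertices are the crossings and the points of $\gamma\cap\partial\Delta$. The latter are the anchors and the points where $\gamma$ enters or leaves the strip of an arc outside $D$. Thus every vertex lies on $\gamma$ and in a vertex disc. The graph is connected, and each hole is a face bounded by a loop.

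Add diagonals, without new vertices, until all faces have length at most $3$. Call the result $H$. Since $H$ contains $\partial\Delta$, each of its edges either lies in $\Delta$ or is a chord. By (L1) and (L3), \emph{the label of every edge of $H$ belongs to $\Bb$}.

\begin{lemma}\label{lem:forest}
The graph $H$ has a spanning forest $F$ of at most $3k$ rooted trees such that
\begin{enumerate}[(a)]
\item each tree meets at most two legs; and
\item for every vertex $x$, the label $\varphi(x)$ of the path in $F$ from $x$ to its root is a symmetric difference of two members of $\Bb$.
\end{enumerate}
\end{lemma}
\begin{proof}
The roots are the anchors and, for each type $\{i,j\}$ with $i<j$, the first crossing of this type on $\gamma_i$. By Lemma~\ref{lem:types} there are at most $3k$ roots. For every other vertex $x$, take the lowest-numbered leg through $x$. The edge of this leg that enters $x$ joins $x$ to its parent.

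Let us follow parents from a vertex that is not a root. From a crossing of type $\{i,j\}$ with $i<j$, we move backwards along $\gamma_i$. By Lemma~\ref{lem:types} we meet only crossings of the same type, so we stay on $\gamma_i$ and arrive at the root of this type. Any other vertex lies on a single leg. From there we move backwards along that leg until we meet a crossing, where the previous case takes over, or the anchor at which the leg starts.

So the parent edges form a spanning forest, and every path to a root consists of at most two pieces of legs. A piece of $\gamma_i$ between two vertices of $H$ traverses the same strips as a subpath of $P(t_i,t_{i+1})$, and therefore has the same label. This proves (b). The tree rooted at a crossing of type $\{i,j\}$ meets only $\gamma_i$ and $\gamma_j$, and the tree rooted at an anchor meets only the two legs that end there. This proves (a).
\end{proof}

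\subsection{Ordering the terminals}\label{sec:order}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Apply Lemma~\ref{lem:sweep} to $H$ and $F$, with the holes as the marked faces. This orders the terminals as $u_1,\dots,u_k$. Fix a prefix $S=\{u_1,\dots,u_j\}$. There is a set $U$ of faces that contains $O_t$ exactly when $t\in S$, and for which $Z=\partial U\setminus E(F)$ satisfies
\[ |Z|\le47\sqrt{9k}=141\sqrt k. \]

We first show that $S\in\Ff$. All degrees in $\partial U$ are even, so $\partial U$ decomposes into cycles. The parity of their total winding number around a point changes exactly when the point moves across $\partial U$, and so does membership in $U$. Hence $\bigoplus_{e\in\partial U}\lambda(e)$ equals $S$ or $S\oplus T$. Moreover,
\[
\bigoplus_{e\in\partial U}\lambda(e)
=\bigoplus_{e=xy\in\partial U}\bigl(\lambda(e)\oplus\varphi(x)\oplus\varphi(y)\bigr)
=\bigoplus_{e=xy\in Z}\bigl(\lambda(e)\oplus\varphi(x)\oplus\varphi(y)\bigr).
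\]
The first equality holds because degrees are even. The second holds because the term of an edge of $F$ is empty. Each remaining term is a symmetric difference of five members of $\Bb$, and $T\in\Bb$. As $5|Z|+1\le q$, we get $S\in\Ff$.

It remains to count the runs of $S$ in $(t_1,\dots,t_k)$. A vertex incident with $\partial U$ lies on a cycle in $\partial U$. Following this cycle up to its first edge outside $F$, we see that the tree of the vertex contains an end of an edge of $Z$. There are at most $2|Z|$ such trees. By Lemma~\ref{lem:forest}(a), at most $4|Z|$ legs contain a vertex incident with $\partial U$.

For any other leg $\gamma_i$, the faces around its vertices are all in $U$ or all outside $U$. These faces include $O_{t_i}$ and $O_{t_{i+1}}$, so $S$ contains both or neither of $t_i$ and $t_{i+1}$. Therefore $S$ has at most $4|Z|+1\le q$ runs.
\end{proof}

\subsection{Dynamic programming}

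\begin{lemma}\label{lem:dp}
Given $\Ff$, a tour of minimum cost can be found in time $k^{\Oh(\sqrt k)}n^{\Oh(1)}$.
\end{lemma}
\begin{proof}
A \emph{state} is a pair $(S,M)$, where $S\in\Ff$ and $M$ is a set of at most $q$ pairwise disjoint ordered pairs $(a,b)$ of terminals of $S$; we allow $a=b$. It represents a partition of $S$ into sequences whose first and last terms are listed in $M$. There are at most $|\Ff|(k^2+1)^q=k^{\Oh(\sqrt k)}$ states.

A \emph{transition} adds a terminal $t\notin S$ as a new one-term sequence. It may then attach one old sequence, with ends $(a,b)$, before $t$ at cost $d(b,t)$. It may also attach a different old sequence, with ends $(a',b')$, after $t$ at cost $d(t,a')$. The new pair $(S\cup\{t\},M')$ is determined by $(S,M)$ and these choices, and the transition is allowed if this pair is a state. Each state has $\Oh(k^3)$ transitions.

In the resulting acyclic digraph, we find a cheapest path from $(\emptyset,\emptyset)$ to a state of the form $(T,\{(a,b)\})$, charging an additional $d(b,a)$ at the end. Every such path assembles a tour and pays exactly its cost. Conversely, take the tour and the ordering from Lemma~\ref{lem:order}. Each prefix $\{u_1,\dots,u_j\}$, together with the ends of its runs, is a state. The states of consecutive prefixes are joined by a transition, and the resulting path assembles this tour. Hence the tour we find has minimum cost.
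\end{proof}

\subsection{Conclusion of the proof}

After the preprocessing of Section~\ref{sec:prelims}, compute an embedding of $G$, the paths $P(u,v)$, and the family $\Bb$, all in polynomial time. List $\Ff$ in time $k^{\Oh(\sqrt k)}$, apply Lemma~\ref{lem:dp}, and output the concatenation of the shortest paths between consecutive terminals of the tour found. This is an optimum solution, and the total time is $2^{\Oh(\sqrt k\log k)}n^{\Oh(1)}$. Theorem~\ref{thm:main} follows. \qed

\begin{thebibliography}{11}

\bibitem{Bellman} R.~Bellman. Dynamic programming treatment of the travelling salesman problem. \emph{J. ACM} 9(1):61--63, 1962.

\bibitem{BFG} M.~Bentert, F.~V. Fomin, and P.~A. Golovach. A framework for parameterized subexponential-subcubic-time algorithms for weighted problems in planar graphs. arXiv:2604.00891, 2026.

\bibitem{Cabello} S.~Cabello. Subquadratic algorithms for the diameter and the sum of pairwise distances in planar graphs. arXiv:1702.07815, 2017.

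\bibitem{EN} J.~Erickson and A.~Nayyeri. Minimum cuts and shortest non-separating cycles via homology covers. In \emph{Proc. SODA}, 2011.

\bibitem{GKMSW} P.~Gawrychowski, H.~Kaplan, S.~Mozes, M.~Sharir, and O.~Weimann. Voronoi diagrams on planar graphs, and computing the diameter in deterministic $\tilde O(n^{5/3})$ time. arXiv:1704.02793, 2017.

\bibitem{HK} M.~Held and R.~M. Karp. A dynamic programming approach to sequencing problems. \emph{J. SIAM} 10(1):196--210, 1962.

\bibitem{KM} P.~N. Klein and D.~Marx. A subexponential parameterized algorithm for Subset TSP on planar graphs. In \emph{Proc. SODA}, 2014.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36(2):177--189, 1979.

\bibitem{MPP} D.~Marx, Ma.~Pilipczuk, and Mi.~Pilipczuk. A subexponential parameterized algorithm for Directed Subset Traveling Salesman Problem on planar graphs. \emph{SIAM J. Comput.}, 2022. arXiv:1707.02190; extended abstract in \emph{Proc. FOCS}, 2018.

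\bibitem{MPP26} D.~Marx, Ma.~Pilipczuk, and Mi.~Pilipczuk. Pattern-sparse tree decompositions in $H$-minor-free graphs. arXiv:2603.29825, 2026.

\bibitem{MP} D.~Marx and Mi.~Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. In \emph{Proc. ESA}, 2015.

\end{thebibliography}

\end{document}
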